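# The minimal speed and the classification of invasion fronts in the Gatenby–Gawlinski model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallay and Mascia classified the invasion fronts of a two-component reduction of the Gatenby–Gawlinski model and found that every positive speed occurs. We classify the fronts of the complete three-component model, for all parameter values and for general degenerate diffusivities. When the acid diffuses, fronts exist exactly for $c\ge c_*$, where $c_*$ is positive and strictly smaller than the Fisher–KPP speed. Each front is monotone and unique up to translation. The critical front is not sharp: in the original model its tail is doubly exponential. As the acid reaction rate $b$ tends to infinity, $c_*$ tends to zero only like $(\log b)^{-1/2}$, and we determine the constant. The main tool is a mass coordinate in which the travelling wave system has a comparison principle.

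## 1. Introduction

We study the system

$$
U_t=U(1-U-dW),\qquad V_t=\big(\phi(1-U)\,V_x\big)_x+rV(1-V),\qquad W_t=aW_{xx}+b(V-W) \tag{1}
$$

for healthy tissue $U$, tumour $V$ and acid $W$. The parameters are $d,r>0$, $a\ge0$ and $0<b\le\infty$. When $b=\infty$, the last equation means $W=V$. We assume throughout that $\phi$ is continuous and nondecreasing on $[0,1]$, and that for some constant $L$

$$0<\phi(p)\le Lp\qquad(0<p\le1).$$

The model of Gatenby and Gawlinski [6] has $\phi(p)=p$, $a>0$ and $b<\infty$. The reduced model of [5] has $\phi(p)=p$ and $b=\infty$. We say that *the acid diffuses* if $a>0$ and $b<\infty$.

Let $g(s)=rs(1-s)$ on $[0,1]$ and $g=0$ elsewhere, and put

$$m=\min(d,1),\qquad c_{\rm KPP}=2\sqrt{r\phi(m)}.$$

We use a weak notion of front modelled on [5]. It allows sharp and non-monotone profiles.

**Definition.** A *front with speed* $c\in\mathbb R$ is a triple $(U,V,W)\in C(\mathbb R;[0,1]^3)$ of functions of $\xi=x-ct$ such that:

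- $(U,V,W)(+\infty)=(1,0,0)$ and $V(-\infty)=1$;
- $V$ is locally absolutely continuous on $\{U<1\}$, and the flux $J=\phi(1-U)V'$, set equal to $0$ on $\{U=1\}$, lies in $L^2(\mathbb R)$;
- in the sense of distributions,

$$
cU'+U(1-U-dW)=0,\qquad J'+cV'+g(V)=0,\qquad aW''+cW'+b(V-W)=0. \tag{2}
$$

### Previous results

**Reduced model.** For $\phi(p)=p$ and $d\neq1$, Gallay and Mascia [5] proved that for every $c>0$ there is a front, which is monotone and unique up to translation. They left the complete model open. On numerical grounds they expected it to have a positive minimal speed, with a sharp critical front when $d>1$ [5, §4.4].

**Complete model.** The best results known to us are the following.

- Fasano, Herrero and Rodrigo [4] used matched asymptotics for small tumour diffusivity, which corresponds to $a\gg1$ in (1). Davis, van Heijster, Marangell and Rodrigo [3] constructed waves in that regime by singular perturbation theory.
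- Chen and Qi (2025; we rely on the account in [2, §1]) proved existence and uniqueness for $\phi(p)=p$, $a=b=r=1$, $d<1$ and $c>c_{\rm KPP}$.
- Cao, Griette, Li and Wang [2] proved existence of monotone fronts for $d>1$ and $c\ge c_{\rm KPP}$, when $\phi\in C^1$ and $\phi'>0$.

These results do not determine the set of speeds. Outside the perturbative regime they do not reach speeds below $c_{\rm KPP}$, and they give uniqueness only in the setting of Chen and Qi.

### New results

**Theorem 1.** *There is a number $c_*\in[0,c_{\rm KPP})$ with the following properties.*

**(a)** *A front with speed $c$ exists if and only if $c>0$ and $c\ge c_*$. Moreover, $c_*>0$ if and only if the acid diffuses.*

**(b)** *For each such $c$ the front is unique up to translation. It is a classical solution and tends to $(1-m,1,1)$ at $-\infty$. On all of $\mathbb R$ it satisfies $0<U,V,W<1$, $U'>0$, $V'<0$ and $W'<0$. In particular, no front is sharp.*

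**(c)** *Let $\xi\to+\infty$. If $c>c_*$, then $V\sim Ce^{-r\xi/c}$ for some $C>0$. If $c=c_*>0$, then for some $C>0$*

$$
1-U\sim Ce^{-\xi/\ell},\qquad \log V(\xi)=-c\int_0^\xi\frac{ds}{\phi(1-U(s))}+O(\xi),\qquad\text{where } \ell=\frac{2a}{c+\sqrt{c^2+4ab}}.
$$

*For $\phi(p)=p$ this gives $\log V\sim-C'e^{\xi/\ell}$.*

**(d)** *When the acid diffuses, $c_*$ is strictly increasing in $d$ and in $r$.*

The case $b=\infty$ contains both main theorems of [5] and extends them to $d=1$ and to general $\phi$. For the complete model, Theorem 1 confirms the expected positive minimal speed and shows that the critical front is not sharp. It also shows that the threshold $c_{\rm KPP}$ in the earlier existence theorems is never optimal.

**Theorem 2.** *Suppose that the acid diffuses. In each limit below the other parameters are fixed.*

**(a)** *If $\phi'(0)$ exists and is positive, then*

$$c_*\sim\sqrt{\frac{2d\,\phi'(0)}{\log b}}\qquad\text{as }b\to\infty.$$

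**(b)** *As $a\to\infty$, $c_*\to2\sqrt{r\,\phi(\min(d/2,1))}$.*

Part (a) measures how singular the reduction in [5] is. The limit in (b) is the minimal speed of the Fisher–KPP layer equation found, for $\phi(p)=p$, in [3, 4]. We do not address stability or the Cauchy problem.

### Method

The shooting argument of [5] uses a monotonicity property specific to the reduced model. We instead take $\sigma=\int_{-\infty}^\xi(1-V)$ as the independent variable and factor the acid operator into two first-order operators. The resulting five equations have the signs needed for the sliding method of Berestycki and Nirenberg [1], even when the two fronts compared have different speeds. The critical front is singled out by its fast decay, as pushed fronts are in the scalar theory [8].

The flux variable $Q$ below appears in [3], and the integral formulas for $W$ and $U$ appear in [2, 3, 4]. As in [2], existence comes from Schauder's theorem, but here the speed is one of the unknowns.

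## 2. The structure of fronts

For $c>0$ and $b<\infty$, define

$$
\ell=\frac{\sqrt{c^2+4ab}-c}{2b},\qquad k=\frac{\sqrt{c^2+4ab}+c}{2b}.
$$

For $b=\infty$, set $\ell=k=0$. Then $1-\frac cb\partial-\frac ab\partial^2=(1+\ell\partial)(1-k\partial)$. The length $\ell$ is nonincreasing in $c$, and $k$ is nondecreasing in $c$. We have $\ell>0$ exactly when the acid diffuses.

Given a measurable $V:\mathbb R\to[0,1]$ with $V(+\infty)=0$, define

$$
Z(\xi)=\int_0^\infty e^{-s}V(\xi-\ell s)\,ds,\qquad W(\xi)=\int_0^\infty e^{-s}Z(\xi+ks)\,ds, \tag{3}
$$

$$
Y(\xi)=\int_0^\infty\exp\Big(-s+d\int_0^sW(\xi+ct)\,dt\Big)ds,\qquad U=\frac1Y,\qquad P=1-U. \tag{4}
$$

We write $P=P[V,c]$. These functions satisfy

$$
-\ell Z'=Z-V,\qquad -kW'=Z-W,\qquad -cP'=(1-P)(dW-P). \tag{5}
$$

The function $W$ is the only bounded solution of the third equation in (2). The function $U$ is the only solution of the first with $U(+\infty)=1$. Indeed, such a solution cannot vanish, its reciprocal solves $cY'=(1-dW)Y-1$, and this linear equation has only one solution bounded at $+\infty$.

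The following facts are immediate from (3)–(5).

- We have $0\le P\le m$, $P<1$, $P(+\infty)=0$ and $|P'|\le(1+d)/c$.
- If $V$ is nonincreasing, then so are $Z,W,P$. In that case $V\le Z$ and $W\le Z$.
- If $V$ is not a.e. zero, then $\{P>0\}=(-\infty,\bar\xi)$ for some $\bar\xi\in(-\infty,+\infty]$. If $\bar\xi$ is finite, then $\ell=0$ and $V=0$ a.e. on $(\bar\xi,\infty)$.

We shall write the tumour equation as the system

$$
AV'=c(Q-V),\qquad cQ'=-g(V), \tag{6}
$$

where

$$
A=\phi(P),\qquad Q(\xi)=\frac1c\int_\xi^\infty g(V). \tag{7}
$$

**Lemma 3.** *Let $c>0$. Let $V:\mathbb R\to[0,1]$ be nonincreasing, integrable at $+\infty$, and not identically zero. Define $P,A,Q$ by (3), (4), (7), and suppose that (6) holds on $\{P>0\}$. Then $P>0$ on $\mathbb R$. If $\ell=0$, the inequality $Q\le V/2$ cannot hold for all large $\xi$.*

*Proof.* We may assume $\ell=0$. Then $W\le V$, so $-cP'\le dV$. Suppose that $Q\le V/2$ on some interval $(\xi_0,\bar\xi)$. On that interval

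$$
-V'\ge\frac{cV}{2LP}\ge\frac{c^2}{2dL}\,(-\log P)'.
$$

This is impossible, because $V$ is bounded and $P\to0$ as $\xi\to\bar\xi$.

If $\bar\xi$ were finite, we would have $Q\le\frac rc(\bar\xi-\xi)V\le V/2$ just to the left of $\bar\xi$. Both claims follow. ∎

**Lemma 4.** *Every front has $c=\int_{\mathbb R}g(V)>0$ and satisfies (3)–(7) on $\mathbb R$. The functions $V,Q,Z,W,P$ are $C^1$, positive, and have negative derivatives. Their limits at $-\infty$ are $1,1,1,1,m$. Moreover $Q<V$ and $P<dW$.*

*Proof.* The function $J+cV$ has derivative $-g(V)\le0$, so it is $C^1$ and monotone after modification on a null set. Hence $J$ has limits, possibly infinite, at $\pm\infty$. These limits vanish because $J\in L^2$. It follows that $c=\int g(V)>0$ and $J+cV=cQ$. Thus (3)–(5) hold on $\mathbb R$, and (6) holds classically on $I=(-\infty,\bar\xi)$.

On $I$, the function $E=V-Q$ satisfies

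$$
V'=-\frac cAE,\qquad E'=-\frac cAE+\frac{g(V)}c. \tag{8}
$$

Suppose that $E(\xi_0)\le0$ for some $\xi_0\in I$. Since $E\exp\int c/A$ is nondecreasing, we get $E\le0$ and $V'\ge0$ on $(-\infty,\xi_0]$. So $V=Q=1$ there, and by ODE uniqueness on all of $I$. This contradicts $V\to0$ as $\xi\to\bar\xi$.

Hence $E>0$ and $V'<0$ on $I$. Lemma 3 now gives $I=\mathbb R$.

The signs of $Q',Z',W'$ follow from (3), (5) and (6). Differentiating (4) puts the negative factor $\frac dc\big(W(\xi+cs)-W(\xi)\big)$ in the integrand. So $P'<0$, and then $P<dW$ by (5). The limits at $-\infty$ follow by monotone convergence. ∎

The function $h=Y-1=P/(1-P)$ solves $ch'=h-dWY$. Therefore

$$
h(\xi)=d\int_0^\infty e^{-s}(WY)(\xi+cs)\,ds\ \ge\ d\int_0^\infty e^{-s}W(\xi+cs)\,ds. \tag{9}
$$

**Lemma 5.** *If the acid diffuses, every front satisfies*

$$
c^2\ge2\int_0^1g(s)\,\phi\Big(\frac{\beta s}{1+\beta s}\Big)ds,\qquad\text{where }\ \beta=\frac{d\kappa\ell}{c+\ell},\quad \kappa=\frac{\ell}{k+\ell}. \tag{10}
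$$

*In particular, the speeds of fronts are bounded away from zero.*

*Proof.* By (3), $W=K*V$, where

$$
K(x)=\frac{e^{-x/\ell}}{k+\ell}\quad(x\ge0),\qquad K(x)=\frac{e^{x/k}}{k+\ell}\quad(x\le0).
$$

Since $V$ decreases,

$$
W(\xi+s)\ge V(\xi)\int_s^\infty K=\kappa e^{-s/\ell}V(\xi)\qquad(s\ge0). \tag{11}
$$

Then (9) gives $h\ge\beta V$, that is, $P\ge\beta V/(1+\beta V)$. By (6),

$$
\int_{\mathbb R}A\,g(V)\,|V'|=c^2\int_{\mathbb R}(V-Q)|Q'|\le c^2\int_{\mathbb R}(1-Q)|Q'|=\frac{c^2}2 .
$$

This proves (10). As $c\to0$ we have $\beta\to d/2$, so (10) fails for small $c$. ∎

## 3. The two kinds of tail

**Lemma 6.** *Let $c>0$, and let $A$ be any positive, continuous, nonincreasing function on $[\xi_0,\infty)$. Let $(V,Q)$ solve (6) there. Suppose that for some $\eta\in(0,1)$,*

$$Q(\xi_0)\ge\eta V(\xi_0)>0\qquad\text{and}\qquad rA(\xi_0)\le c^2\eta(1-\eta).$$

*Then $Q\ge\eta V>0$ on $[\xi_0,\infty)$.*

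*Proof.* As long as $V>0$, the ratio $\rho=Q/V$ satisfies

$$
\rho'=\frac cA\rho(1-\rho)-\frac{g(V)}{cV}. \tag{12}
$$

Since $g(V)<rV$, we have $\rho'>0$ whenever $\rho=\eta$. So $\rho\ge\eta$. Then $V'\ge-cV/A$, which prevents $V$ from vanishing. ∎

For a front, $0<\rho<1$ and $\rho(-\infty)=1$. We call the front *steep* if $\rho(+\infty)=0$, and *shallow* if $\rho(+\infty)=1$.

**Lemma 7.** *Every front is steep or shallow.*

**(i)** *A shallow front satisfies $V\sim Ce^{-r\xi/c}$ at $+\infty$, with $C>0$.*

**(ii)** *A steep front has $\ell>0$ and $c<c_{\rm KPP}$. For all $\xi\in\mathbb R$ and $\eta\in(0,1)$,*

$$
rA(\xi)\le c^2\eta(1-\eta)\quad\Longrightarrow\quad\rho(\xi)<\eta. \tag{13}
$$

*Furthermore,*

$$
(\log V)'=-\frac cA+O(1)\qquad(\xi\to+\infty), \tag{14}
$$

*so $V$ decays faster than every exponential.*

*Proof.* Recall that $A\to0$ at $+\infty$. If $\rho\not\to0$, Lemma 6 gives $\eta>0$ such that $\rho\ge\eta$ for all large $\xi$. For any $\eta'<1$, (12) shows that $\rho'\ge1$ whenever $\xi$ is large and $\eta\le\rho\le\eta'$. Hence $\rho\to1$.

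(i) We have

$$(\log Q)'=-\frac rc\,\frac{1-V}{\rho}\longrightarrow-\frac rc .$$

So $Q$ and $V$ decay exponentially. The same holds for $W$ by (3), for $P$ because $-cP'\le dW$, and for $A\le LP$. By (12),

$$c\rho(1-\rho)=A\rho'+\frac rcA(1-V).$$

The second mean value theorem gives $\big|\int_0^RA\rho'\big|\le A(0)$ for all $R>0$. Hence $1-\rho$ is integrable at $+\infty$, and so is $(\log Q)'+r/c$. Thus $V\sim Q\sim Ce^{-r\xi/c}$.

(ii) Lemma 3 gives $\ell>0$, and Lemma 6 gives (13). If $c\ge c_{\rm KPP}$, then (13) gives $\rho<1/2$ everywhere, contrary to $\rho(-\infty)=1$.

Taking $\eta=\rho(\xi)$ in (13) shows that $c^2\rho(1-\rho)<rA$. So $\rho/A$ is bounded at $+\infty$. Since $(\log V)'=-c(1-\rho)/A$, this proves (14). ∎

We also need the tails of the other components. If $\ell=0$, then $Z=V$. Otherwise,

$$Z(\xi)=\ell^{-1}e^{-\xi/\ell}\int_{-\infty}^\xi e^{s/\ell}V(s)\,ds.$$

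Lemma 7 therefore leaves two possibilities as $\xi\to+\infty$.

- **Type I:** the front is shallow and $\ell r\le c$. Put $\lambda=r/c$. Then $Z\sim V/(1-\ell\lambda)$ if $\ell r<c$, and $Z\sim\xi V/\ell$ if $\ell r=c$.
- **Type II:** all other fronts. Here $\ell>0$. Put $\lambda=1/\ell$. Then $Z\sim Ce^{-\xi/\ell}$ with $C>0$.

In both cases $\ell\lambda\le1$ and $Z\sim C\xi^je^{-\lambda\xi}$ with $j\in\{0,1\}$. Dominated convergence in (3) and (9) gives

$$
\frac WZ\to\frac1{1+k\lambda},\qquad\frac PW\to\frac d{1+c\lambda}. \tag{15}
$$

## 4. The comparison principle

For a front, define

$$\sigma(\xi)=\int_{-\infty}^\xi(1-V).$$

The integral converges because $g(V)\in L^1$. The map $\sigma$ is a diffeomorphism from $\mathbb R$ onto $(0,\infty)$. The difference $\sigma-\xi$ has a finite limit at $+\infty$, so the exponential asymptotics above keep their form in the variable $\sigma$.

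Let $X=(v,q,z,w,p)$ denote $(V,Q,Z,W,P)$ as a function of $\sigma$. Extend it continuously by $X=(1,1,1,1,m)$ for $\sigma\le0$. With a dot for $d/d\sigma$, equations (5)–(7) become, for $\sigma>0$,

$$
-\dot v=\frac{c\,(v-q)}{\phi(p)(1-v)},\qquad q(\sigma)=\frac rc\int_\sigma^\infty v, \tag{16}
$$

$$
-\ell\dot z=\frac{z-v}{1-v},\qquad -k\dot w=\frac{z-w}{1-v},\qquad -c\dot p=\frac{(1-p)(dw-p)}{1-v}. \tag{17}
$$

All right-hand sides are nonnegative. The change of variable has two useful effects. The non-monotone function $g$ has disappeared. Also, the expression

$$\frac{z-v}{1-v}=1-\frac{1-z}{1-v}$$

is still strictly decreasing in $v$.

Since $q(0)=1$, we have

$$
\int_0^\infty v\,d\sigma=\frac cr. \tag{18}
$$

**Proposition 8.** *Fix $a,b,\phi$. For $i=1,2$, consider a front with speed $c_i$ and parameters $d_i,r_i$. Assume one of the following.*

**(i)** *$c_1\le c_2$, $d_1\ge d_2$, $r_1\ge r_2$, and the second front is steep.*

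**(ii)** *$(c_1,d_1,r_1)=(c_2,d_2,r_2)$, and both fronts are shallow.*

*Then $(c_1,d_1,r_1)=(c_2,d_2,r_2)$, and the fronts are translates of each other.*

*Proof.* In case (ii), label the fronts so that $\theta:=\lim_{\sigma\to\infty}v_1/v_2\ge1$. In both cases,

$$\ell_1\ge\ell_2,\qquad k_1\le k_2,\qquad m_1\ge m_2,\qquad\lambda_1\le\lambda_2.$$

In case (i), the last inequality holds because $\lambda_1\le1/\ell_1\le1/\ell_2=\lambda_2$. The numbers $\ell_1,\ell_2$ are both zero or both positive, and the same is true of $k_1,k_2$.

For $\tau\ge0$, put $X^\tau(\sigma)=X_1(\sigma-\tau)$. Inequalities between vectors are componentwise. Note that $X^\tau$ is nondecreasing in $\tau$. By Section 3, the limit

$$\Lambda(\tau)=\lim_{\sigma\to\infty}\frac{z^\tau(\sigma)}{z_2(\sigma)}\in(0,\infty]$$

exists and equals $\Lambda(0)e^{\lambda_1\tau}$.

**Step 1. If $\tau>0$ and $\Lambda(\tau)>1$, then $X^\tau\ge X_2$ for all large $\sigma$.**

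By (15) and the ordering of the parameters,

$$\lim\frac{p^\tau}{p_2}\ge\lim\frac{w^\tau}{w_2}\ge\Lambda(\tau)>1.$$

It remains to treat $v$, because the inequality for $q$ then follows from (16) and $r_1/c_1\ge r_2/c_2$.

In case (ii), $v^\tau/v_2\to\theta e^{r_1\tau/c_1}>1$. In case (i) with a shallow first front, $v^\tau/v_2\to\infty$.

Suppose finally that both fronts are steep. By (14), each satisfies

$$\frac{d}{d\sigma}(\log v-v)=-\frac{c}{\phi(p)}+O(1).$$

Choose $\delta\in(0,\tau)$ with $\Lambda(\tau-\delta)>1$. For large $\sigma$ we then have $p^\tau(\sigma)=p^{\tau-\delta}(\sigma-\delta)\ge p_2(\sigma-\delta)$. Integrating and using $c_1\le c_2$, we obtain

$$
\log\frac{v^\tau(\sigma)}{v_2(\sigma)}\ge c_2\int_{\sigma-\delta}^\sigma\frac{ds}{\phi(p_2(s))}-C\sigma\ge\frac{c_2\delta}{L\,p_2(\sigma-\delta)}-C\sigma.
$$

The right side tends to $+\infty$, because $p_2$ decays exponentially.

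**Step 2. If $\tau>0$ and $X^\tau\ge X_2$ on $\mathbb R$, then all five inequalities are strict on $(0,\infty)$.**

This is clear on $(0,\tau]$, where $X^\tau=(1,1,1,1,m_1)$. On $(\tau,\infty)$, set

$$F(\sigma,s)=\frac{c_2\,(s-q_2(\sigma))}{\phi(p_2(\sigma))(1-s)}.$$

Then $-\dot v_2=F(\sigma,v_2)$. Since $0<v^\tau-q^\tau\le v^\tau-q_2$, $c_1\le c_2$ and $p^\tau\ge p_2$, we also have $-\dot v^\tau\le F(\sigma,v^\tau)$.

The function $F$ is locally Lipschitz in $s<1$, and $v^\tau>v_2$ just to the right of $\tau$. Gronwall's inequality gives $v^\tau>v_2$ on $(\tau,\infty)$. Then $q^\tau>q_2$ by (16).

We now treat $z,w,p$, in this order. If one of these inequalities became an equality at some $\sigma>\tau$, the two derivatives would agree there. Equations (17) rule this out.

- If $\ell_i=0$, then $z=v$. Otherwise, at a point where $z^\tau=z_2$, the inequalities $v^\tau>v_2$ and $\ell_1\ge\ell_2$ give $-\dot z^\tau<-\dot z_2$.
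- If $k_i=0$, then $w=z$. Otherwise, at a point where $w^\tau=w_2$, the inequalities $z^\tau>z_2$, $v^\tau>v_2$ and $k_1\le k_2$ give $-\dot w^\tau>-\dot w_2$.
- At a point where $p^\tau=p_2$, the inequalities $d_1w^\tau>d_2w_2$, $v^\tau>v_2$ and $c_1\le c_2$ give $-\dot p^\tau>-\dot p_2$.

**Step 3. Under the hypotheses of Step 2, $\Lambda(\tau)>1$.**

If the second front is of type I, we are in case (ii), and $\Lambda(\tau)=\theta e^{r_1\tau/c_1}>1$.

Suppose that it is of type II, and let $\omega=z^\tau-z_2>0$. For $\sigma>\tau$,

$$
-\dot z^\tau\le\frac{z^\tau-v_2}{\ell_2(1-v_2)},\qquad\text{hence}\qquad-\dot\omega\le\frac{\omega}{\ell_2(1-v_2)}.
$$

Since $v_2$ is integrable and tends to zero, this gives $\liminf e^{\sigma/\ell_2}\omega>0$. As $z_2\sim Ce^{-\sigma/\ell_2}$, we get $\Lambda(\tau)>1$.

**Step 4. Sliding.**

Choose $\tau_0>0$ with $\Lambda(\tau_0)>1$. By Step 1, $X^{\tau_0}\ge X_2$ on some half-line $[R_0,\infty)$. Then $X^\tau\ge X_2$ on $\mathbb R$ for all $\tau\ge\max(\tau_0,R_0)$. Let $\tau_*$ be the least $\tau\ge0$ for which $X^\tau\ge X_2$ on $\mathbb R$.

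Suppose that $\tau_*>0$. By Step 3 there is $\tau'\in(0,\tau_*)$ with $\Lambda(\tau')>1$. By Step 1 there is $R>\tau'$ with $X^{\tau'}\ge X_2$ on $[R,\infty)$. So for every $\tau\in[\tau',\tau_*]$, we have $X^\tau\ge X_2$ on $[R,\infty)$, and trivially also on $(-\infty,\tau']$.

By Step 2 and uniform continuity, the inequality also holds on $[\tau',R]$ when $\tau$ is close to $\tau_*$. This contradicts the minimality of $\tau_*$. Hence $\tau_*=0$, and $v_1\ge v_2$.

**Step 5. Conclusion.**

By (18), $c_1/r_1\ge c_2/r_2$. Together with the hypotheses, this forces $c_1=c_2$, $r_1=r_2$ and $v_1=v_2$. Since $d\xi=d\sigma/(1-v)$, we have $V_1=V_2$ after a translation. Then $W_1=W_2$ and $Q_1=Q_2$, and (6) gives $\phi(P_1)=\phi(P_2)$.

Suppose that $d_1>d_2$. By (15), $P_1/P_2\to d_1/d_2>1$. So for some $\delta>0$ and all large $\xi$, we have $P_1(\xi)\ge P_2(\xi-\delta)$, and therefore $\phi(P_2(\xi))\ge\phi(P_2(\xi-\delta))$. This is impossible for a positive function that tends to zero. Hence $d_1=d_2$, and $U_1=U_2$ by (4). ∎

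## 5. Existence

**Proposition 9.** *For every $c_0>0$, there is either a front with speed $c_0$ or a steep front with speed greater than $c_0$.*

Fix $c_0>0$ and set

$$
\bar A=\phi(1)+1,\qquad\bar c=c_0+2\sqrt{r\bar A},\qquad B=\frac{r\bar A}{c_0^2},\qquad\gamma=\min\Big(\frac r{2\bar c},\frac{c_0}{2\bar A}\Big).
$$

We first solve (6) with a prescribed coefficient. Here $V$ may become negative; recall that $g=0$ outside $[0,1]$.

**Lemma 10.** *Let $c\in[c_0,\bar c]$ and $\varepsilon>0$. Let $A:\mathbb R\to[\varepsilon,\bar A]$ be continuous and nonincreasing. Then (6) has exactly one solution on $\mathbb R$ with $V(0)=\frac12$ and $\frac12\le V\le1$ on $(-\infty,0]$. It satisfies*

$$
V(-\infty)=Q(-\infty)=1,\qquad0<V-Q\le B,\qquad V(\xi)\le e^{-\gamma\xi}. \tag{19}
$$

*The number $\Delta=-Q(+\infty)$ is finite and nonnegative, and it vanishes if $c=\bar c$.*

*Proof.* *Existence.* In the variable $y=\int_0^\xi ds/A$, the system reads $V_{yy}+cV_y+Ag(V)=0$. The constants $\frac12$ and $1$ are a subsolution and a supersolution. So the Dirichlet problem on $[-n,0]$ with boundary values $\frac12$ has a solution between them. These solutions are locally bounded in $C^2$, and a subsequence converges to a solution on $(-\infty,0]$. It extends to $\mathbb R$ because $g$ is globally Lipschitz.

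*Bounds.* Take any solution as in the statement and use (8). We have $E'>0$ where $E<0$, and $E'<0$ where $E>B$. If $E(\xi_0)\notin[0,B]$, then $V'$ has constant sign and is bounded away from zero on $(-\infty,\xi_0]$. This is impossible, so $0\le E\le B$.

At a zero of $E$ we would have $E'=0$, hence $g(V)=0$. The solution would then be an equilibrium, contrary to $V(0)=\frac12$. So $E>0$ and $V$ decreases.

Since $Q=V-E$ is bounded at $-\infty$, the function $g(V)$ is integrable there, and so $V(-\infty)=1$. The limit $E(-\infty)$ exists, and it is zero because $V$ is bounded. Thus $Q(-\infty)=1$.

*Uniqueness.* The difference $\psi=V_1-V_2$ of two solutions vanishes at $-\infty$ and at $0$. At a positive maximum in $(-\infty,0)$, we would have $\psi'=0$ and $(A\psi')'=g(V_2)-g(V_1)>0$, since $g$ is strictly decreasing on $[\frac12,1]$. This is impossible. By symmetry, $\psi=0$ on $(-\infty,0]$, and hence on $\mathbb R$.

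*Decay.* For $\xi\ge0$, as long as $Q>0$ we have $Q<V\le\frac12$, and so $Q'\le-\gamma Q$. Since $Q$ is nonincreasing, it follows that $Q\le\frac12e^{-\gamma\xi}$ for all $\xi\geq 0$. Then

$$V'\le2\gamma(Q-V)\le\gamma e^{-\gamma\xi}-2\gamma V,$$

which gives $V\le e^{-\gamma\xi}$. In particular, $\Delta$ is finite and nonnegative.

If $c=\bar c$, apply Lemma 6 with $\eta=\frac12$ and $\xi_0$ near $-\infty$. It gives $Q>0$, so $\Delta=0$. ∎

*Proof of Proposition 9.* **A fixed point.** Let $\mathcal C$ be the set of nonincreasing functions $f:\mathbb R\to[0,1]$, modulo null sets, such that $f\ge\frac12$ on $(-\infty,0)$ and $f\le e^{-\gamma\xi}$. This set is convex. By Helly's theorem it is compact in $L^1(\mathbb R,e^{-|\xi|}d\xi)$.

Suppose that $(f_n,c_n)\to(f,c)$ in $\mathcal C\times[c_0,\bar c]$. Then $f_n\to f$ at every continuity point of $f$. By (3), $W_n\to W$ a.e., and $W_n\le2e^{-\gamma'\xi}$ for some $\gamma'>0$ independent of $n$. Dominated convergence in (4) and the uniform bound on $P'$ give

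$$
P[f_n,c_n]\to P[f,c]\quad\text{locally uniformly.} \tag{20}
$$

Fix $\varepsilon\in(0,1)$. Given $(f,c)$, apply Lemma 10 with $A=\phi(P[f,c])+\varepsilon$, and define

$$
T_\varepsilon(f,c)=\big(V^+,\ \Pi(c+\Delta-\varepsilon)\big).
$$

Here $V^+=\max(V,0)$, and $\Pi$ is the nearest-point projection onto $[c_0,\bar c]$. By (19), $T_\varepsilon$ maps $\mathcal C\times[c_0,\bar c]$ into itself.

The map $T_\varepsilon$ is continuous. Indeed, along a convergent sequence of arguments, the initial values $Q_n(0)$ are bounded by (19). By (20), every subsequence of $(V_n,Q_n)$ has a further subsequence that converges locally uniformly. The uniqueness in Lemma 10 identifies the limit. Finally,

$$\Delta_n=-Q_n(0)+\frac1{c_n}\int_0^\infty g(V_n)$$

converges, by the exponential bound in (19).

Schauder's theorem gives a fixed point $(V_\varepsilon^+,c_\varepsilon)$. We cannot have $c_\varepsilon=\bar c$, because then $\Delta_\varepsilon=0$ and $\Pi(\bar c-\varepsilon)<\bar c$. Therefore

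$$
0\le\Delta_\varepsilon\le\varepsilon,\qquad\text{and}\qquad\Delta_\varepsilon=\varepsilon\ \text{ if }c_\varepsilon>c_0. \tag{21}
$$

**The limit $\varepsilon\to0$.** Along a sequence, $(V_\varepsilon^+,c_\varepsilon)\to(V,c)$ in $\mathcal C\times[c_0,\bar c]$. By (19)–(21), locally uniformly,

$$
P_\varepsilon\to P=P[V,c],\qquad Q_\varepsilon=-\Delta_\varepsilon+\frac1{c_\varepsilon}\int_\xi^\infty g(V_\varepsilon^+)\ \longrightarrow\ Q=\frac1c\int_\xi^\infty g(V).
$$

Also $V_\varepsilon>Q_\varepsilon\ge-\varepsilon$, so $V_\varepsilon-V_\varepsilon^+\to0$ uniformly.

On compact subsets of $\{P>0\}$ the derivatives $V_\varepsilon'$ are uniformly bounded. So $V_\varepsilon\to V$ uniformly on such sets, and (6) holds on $\{P>0\}$ with $A=\phi(P)$. By Lemma 3, this set is all of $\mathbb R$.

Since $Q\le1$, the function $g(V)$ is integrable, and hence $V(-\infty)=1$. The flux $AV'=c(Q-V)$ is bounded and integrable, so it lies in $L^2$. We have obtained a front with speed $c\ge c_0$.

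Suppose that $c>c_0$ and that this front is shallow. Choose $\xi_0$ with $Q(\xi_0)>V(\xi_0)/2>0$ and $4rA(\xi_0)<c^2$. The same inequalities hold for the approximations when $\varepsilon$ is small. Lemma 6 then gives $Q_\varepsilon>0$ on $[\xi_0,\infty)$, so $\Delta_\varepsilon=0$. This contradicts (21). Thus the front is steep if $c>c_0$. ∎

## 6. Proof of Theorem 1

Suppose first that the acid does not diffuse. By Lemma 7, there are no steep fronts. Proposition 9 therefore gives a front for every $c>0$. It is shallow, and it is unique by Proposition 8(ii). There are no fronts with $c\le0$, by Lemma 4. We set $c_*=0$.

Now suppose that the acid diffuses. By Lemma 5, some $c_0>0$ is not the speed of any front. Proposition 9 then gives a steep front. Call its speed $c_*$. By Lemma 7, $0<c_*<c_{\rm KPP}$.

By Proposition 8(i), every front with speed $c\le c_*$ has $c=c_*$ and is a translate of this one. The same argument applies to any steep front, so every steep front has the minimal speed $c_*$.

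For $c_0>c_*$, the second alternative in Proposition 9 is therefore impossible, and a front with speed $c_0$ exists. It is shallow, and it is unique by Proposition 8(ii).

This proves (a) and the uniqueness in (b). The rest of (b) is Lemma 4. Part (c) follows from Lemma 7 and (15).

For (d), let $d_1\ge d_2$ and $r_1\ge r_2$, and suppose that $c_*(d_1,r_1)\le c_*(d_2,r_2)$. Proposition 8(i), applied to the two critical fronts, gives $(d_1,r_1)=(d_2,r_2)$. ∎

## 7. Proof of Theorem 2

Throughout this section we work with the steep front and write $c=c_*$. Recall that $c<c_{\rm KPP}$, a bound independent of $a$ and $b$. In both limits it follows that $\ell\sim k\sim\sqrt{a/b}$ and $\kappa\to\frac12$.

### The limit $b\to\infty$

Put $\phi_1=\phi'(0)$ and $N=\log(1/\ell)$, so that $N\sim\frac12\log b$. We must show that $c^2N\to d\phi_1$.

Fix $\eta\in(0,\frac12)$. Choose $0<\delta\le\min(\eta,1/d)$ such that

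$$
\phi(s)\le(1+\eta)\phi_1s\quad\text{and}\quad\phi\Big(\frac s{1+s}\Big)\ge(1-\eta)\phi_1s\qquad(0\le s\le d\delta). \tag{22}
$$

Constants below may depend on $\eta$ and $\delta$, but not on $b$.

**Upper bound.** Let $M(\xi)=\int_\xi^\infty V$. By (5), $\int_\xi^\infty Z=M+\ell Z\le M+\ell$ and $-cP'\le dZ$. Hence

$$P\le\frac{d\,(M+\ell)}c.$$

Choose $\delta_1>0$ with $\delta_1c_{\rm KPP}^2\le\delta$ and $rLd\,\delta_1\le\eta(1-\eta)$. Suppose that $\delta_1c^3>\ell$, and consider the half-line on which $M+\ell\le\delta_1c^3$. There $rA\le c^2\eta(1-\eta)$, so $\rho<\eta$ by (13). Using (22), we get

$$
-V'=\frac{c(1-\rho)V}A\ge\frac{1-\eta}{1+\eta}\,\frac{c^2}{d\phi_1}\,\frac{-M'}{M+\ell}.
$$

Integrating over this half-line gives

$$
c^2\big(N+\log(\delta_1c^3)\big)\le\frac{1+\eta}{1-\eta}\,d\phi_1 .
$$

This inequality is trivial if $\delta_1c^3\le\ell$, so it always holds.

Since $c^2\log(\delta_1c^3)$ is bounded and $N\to\infty$, we get $c\to0$. Then $c^2\log(\delta_1c^3)\to0$. Letting $\eta\to0$ yields $\limsup c^2N\le d\phi_1$.

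**Lower bound.** Since $c\to0$, inequality (10) forces $\beta\to0$. Hence $\ell/c\to0$ and $k/c\to0$.

Translate the front so that $V(0)=\eta$, and define $x_1>0$ by $V(-x_1)=1-\eta$. From $\int g(V)=c$ we get $x_1\le c/g(\eta)$. Since $-V'\le cV/A$,

$$
1-2\eta\le\int_0^{x_1}\frac{cV(-x)}{A(-x)}\,dx. \tag{23}
$$

Let $S(x)=\int_{-x}^0V$, so that $\eta x\le S(x)\le x$. Since $W=Z+kW'\ge V+kW'$, we have

$$\int_{-x}^0W\ge(S(x)-k)^+.$$

By (11), for large $b$,

$$\int_0^\infty e^{-s/c}W(s)\,ds\ge\frac{\kappa\eta c\ell}{c+\ell}\ge\frac{\eta\ell}3.$$

For $0\le x\le\delta c$, formula (9) therefore gives

$$
h(-x)\ge h_0(x):=\frac{d\,e^{-\delta}}c\Big((S(x)-k)^++\frac{\eta\ell}3\Big).
$$

For large $b$ we have $h_0\le d\delta$, because $\ell\le k$ and $\ell\le\delta c$. Since $P=h/(1+h)$, (22) gives $A(-x)\ge(1-\eta)\phi_1h_0(x)$. Substituting $s=S(x)$, we find

$$
\int_0^{\delta c}\frac{cV(-x)}{A(-x)}\,dx\le\frac{c^2e^\delta}{(1-\eta)d\phi_1}\int_0^{\delta c}\frac{ds}{(s-k)^++\eta\ell/3}\le\frac{c^2e^\delta\,(N+C)}{(1-\eta)d\phi_1}.
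$$

In the last step we bounded the integral by $3k/(\eta\ell)+\log\big(3\delta c/(\eta\ell)\big)$.

For $x\ge\delta c$ we have $A(-x)\ge(1-\eta)\phi_1h_0(\delta c)$. This is bounded below by a positive constant, because $S(\delta c)\ge\eta\delta c$ and $k/c\to0$. So the rest of the integral in (23) is $O(cx_1)=O(c^2)$. Hence

$$\liminf c^2N\ge(1-2\eta)(1-\eta)e^{-\eta}\,d\phi_1.$$

Letting $\eta\to0$ proves (a).

### The limit $a\to\infty$

Now $\ell,k\to\infty$ and $\beta\to d/2$. By (10), $c$ stays in a compact subset of $(0,\infty)$. Take any sequence $a\to\infty$ along which $c$ converges, say to $c_\infty$. Normalise the fronts by $V(0)=\frac12$. Then

$$\|V-\mathbf 1_{(-\infty,0)}\|_{L^1}\le2\int V(1-V)=\frac{2c}r.$$

The kernel $K$ of Lemma 5 satisfies $\|K\|_\infty\to0$ and $\int_0^\infty K\to\frac12$. Hence $W\to\frac12$ locally uniformly.

Let $p_\infty=\min(d/2,1)$. Fatou's lemma in (4) gives $\liminf P\ge p_\infty$ pointwise, while $P\le\min(dW,1)$ by Lemma 4. So $P\to p_\infty$ pointwise, and locally uniformly by monotonicity. Thus $A\to A_\infty=\phi(p_\infty)>0$ locally uniformly.

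Along a subsequence, $(V,Q)$ converges locally uniformly to a solution $(V_\infty,Q_\infty)$ of (6) with constant coefficient $A_\infty$ and speed $c_\infty$. It satisfies $0\le Q_\infty\le V_\infty\le1$ and $V_\infty(0)=\frac12$. Hence $V_\infty$ is nonincreasing and $g(V_\infty)$ is integrable. So $V_\infty$ is a Fisher–KPP front from $1$ to $0$, and $Q_\infty(-\infty)=1$. Such a front exists only if $c_\infty\ge2\sqrt{rA_\infty}$ [7].

Suppose that this inequality is strict. Choose $\eta\in(\frac12,1)$ with $rA_\infty\le c_\infty^2\eta(1-\eta)$. Lemma 6, applied with $\xi_0$ near $-\infty$, gives $Q_\infty(0)\ge\eta V_\infty(0)$. Far along the subsequence, the steep fronts then satisfy $\rho(0)>\frac12$ and $4rA(0)<c^2$. This contradicts (13).

Therefore $c_\infty=2\sqrt{rA_\infty}$, which proves (b). ∎
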